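\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\title{Tree states, spreading erasures and tighter upper bounds on fault tolerance thresholds.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We lower the noise levels at which a quantum computer with noisy CSIGN (or CNOT) gates is known to be efficiently simulatable classically. Fresh qubits, single qubit unitaries, intermediate measurements and classical control are all taken to be perfect. For joint depolarising noise the previous bound was $2/3$, which Ratanje and Virmani reduced to $55.6\%$ for magic state architectures by using non-quantum single particle state spaces. We show that any rate above $41.03\%$ suffices, with no restriction to Clifford operations, if the positions of the operations are fixed in advance. For the same circuits we reduce the local dephasing bound from $29.3\%$ to $23.2\%$, and the error-per-gate bound from $50\%$ to $38.5\%$. For devices that may also rewire themselves in response to measurement outcomes, we introduce a non-quantum state space of many particles. It reduces the local depolarising bound from $42.3\%$ to $(7-\sqrt{17})/8\approx36.0\%$, and the joint depolarising bound from $2/3$ to $4/7$. All the proofs are analytic.
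\end{abstract}

\maketitle

Once a quantum device is noisy enough for a classical computer to imitate it efficiently, no error correction scheme can restore its advantage. Classical simulation algorithms therefore give upper bounds on fault tolerance thresholds, assuming that ideal quantum computers are not themselves classically tractable. Such bounds are hardest to obtain when only the entangling gates are noisy, and this is the case studied here.

Harrow and Nielsen \cite{HN} simulated any device whose gates cannot entangle product states. A CSIGN gate has this property at joint depolarising rate $2/3$, local depolarising rate $42.3\%$, local dephasing rate $29.3\%$, and adversarial error rate $50\%$ \cite{HN,RV}. Allowing entangled pairs, in the manner of \cite{VHP}, did not lower these figures. Ratanje and Virmani \cite{RV}, building on generalised entanglement \cite{Barnum}, replaced the Bloch sphere by non-quantum state spaces such as cubes. This gave new simulatable regimes, but little or no gain for the common noise models. With truncated cubes they later reached a joint depolarising rate of $272/489\approx55.6\%$ for magic state architectures \cite{BK}, and announced that no single particle state space can go below $42\%$ \cite{RV2}. To our knowledge these remain the best simulation bounds in this setting. Later work on generalised separability has concentrated on cluster-like circuits \cite{Cyl}.

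Other upper bounds concern different settings. Those based on the Gottesman-Knill theorem \cite{VHP,Buhrman,PV} put noise on the single qubit resources. Razborov \cite{Razborov} and Kempe {\it et al.} \cite{Kempe} show that deep circuits forget their input. For CNOT circuits with one output qubit, \cite{Kempe} needs only $29.3\%$ local depolarising noise. However, these arguments do not allow perfect classical control and do not sample many-qubit outputs. Recent samplers that work at any constant noise rate \cite{RWL,Nelson} exclude fresh qubits and feed-forward.

In this work we improve the bounds for all four noise models of \cite{RV}, as summarised in Table \ref{summary}. The common idea is to let the noise of one gate help in the simulation of its neighbours. We do this in two ways.

The first extends the approach of \cite{RV} to a state space of many particles. Its elements can be entangled along trees of any size, and they carry unused noise forward to the next gate. It combines the rescaling map of \cite{RV} with the efficient contraction of tree networks \cite{SDV}. Like the algorithm of \cite{HN}, it tolerates arbitrary adaptivity.

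The second is a percolation argument of the kind introduced by Aharonov and Ben-Or \cite{AB}. It uses the fact, exploited for commuting circuits in \cite{FT,RWL}, that a dephased qubit acts on a diagonal gate only as a classical control. Here one failed gate disables up to four neighbouring gates, and the damage can spread further. The new step is to control the resulting dependent percolation on an arbitrary circuit. The bound that we obtain lies below the $42\%$ limit announced for single particle state spaces.

\begin{table}[t]
\begin{tabular}{lccc}
\hline
Noise on CSIGN & Previous & Adaptive & Fixed\\
 & & wiring & wiring\\
\hline
Joint depolarising & $66.7\%$ ($55.6\%$) & $57.1\%$ & $41.0\%$\\
Local depolarising & $42.3\%$ & $36.0\%$ & $36.0\%$\\
Local dephasing & $29.3\%$ & -- & $23.2\%$\\
Error-per-gate & $50\%$ & -- & $38.5\%$\\
\hline
\end{tabular}
\caption{Rounded noise rates above which efficient classical simulation is possible, with arbitrary single qubit unitaries and measurements. The last two columns are proved here. The bracketed figure \cite{RV2} applies only to magic state architectures.}
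\label{summary}
\end{table}

The next section fixes the model, and the following two develop the two methods independently. The bounds are then stated and proved one noise model at a time. Explicit gate decompositions are left to an appendix.

\section{Devices, and notation for the CSIGN gate.}

A device performs at most $N$ operations, each of one of the following kinds:
\begin{itemize}
\item preparation of a qubit in any state;
\item any single qubit unitary;
\item any destructive single qubit measurement with a bounded number of outcomes;
\item a CSIGN gate on any two qubits, followed by noise.
\end{itemize}
A non-destructive projective measurement counts as a measurement followed by a preparation. The operations are chosen by a polynomial time classical controller that sees all earlier outcomes. A device is {\it efficiently simulatable} if its whole record of outcomes can be sampled classically, to total variation error $\epsilon$, in time ${\rm poly}(N,1/\epsilon)$.

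\smallskip

{\bf Definition 1: Wiring.} A device has {\bf adaptive wiring} if the controller is unrestricted. It has {\bf fixed wiring} if the kind of each operation, and the qubits on which it acts, are fixed in advance. In that case the controller still chooses all states, unitaries and measurements adaptively, and may replace any CSIGN by an equally noisy identity gate. $\blacksquare$

\smallskip

Fixed wiring puts no limit on depth or connectivity. It covers ordinary circuits, measurement based computation on a given graph, and magic state injection with classically controlled corrections. It excludes schemes that choose which qubits to couple according to the outcome of a test, as in \cite{Knill}.

We write $\C$ for the ideal CSIGN channel and $\D$ for complete dephasing in the $Z$ basis. As in \cite{RV}, $T_r$ is the linear map that multiplies Bloch vectors by $r$. Thus $T_0$ erases a qubit, and $T_{-1}$ is positive but not completely positive. Three non-entangling relatives of $\C$, acting on qubits $A,B$, will be needed.
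\begin{itemize}
\item $\C_A=\C\circ(\D\otimes\id)$ measures $A$ in the $Z$ basis, prepares the observed state $\ket{k}$ afresh, and applies $Z^k$ to $B$.
\item $\C_B$ does the same with the qubits exchanged.
\item $\mathcal S$ applies $S\otimes S$ or $S^\dag\otimes S^\dag$ with equal probability, where $S={\rm diag}(1,i)$. On Pauli products that commute with $Z\otimes Z$ it agrees with $\C$, and it annihilates the others. So it equals $\C$ followed by $Z\otimes Z$ with probability $1/2$.
\end{itemize}

\section{Tree States}

Our generalised state space is most easily described through a fictitious machine that generates it.

\smallskip

{\bf Definition 2: Tree machine.} Each qubit of a {\bf tree machine} is labelled {\it free} or {\it bound}. Depending on coin tosses and earlier outcomes, the machine may
\begin{enumerate}
\item[(a)] prepare a new free qubit in any quantum state;
\item[(b)] measure any qubit, using the Born rule, and remove it;
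\item[(c)] apply a trace preserving positive map to any qubit;
\item[(d)] apply $\C$ to two free qubits, after which a chosen one of them is bound.
\end{enumerate}
The operators that it generates are {\bf tree states}. $\blacksquare$

\smallskip

The maps in (c) need not be completely positive, so tree states can have negative eigenvalues. The machine never sees them.

\smallskip

{\bf Lemma 3: The outcome probabilities of a tree machine are non-negative, and can be efficiently sampled classically.}

\smallskip

{\it Proof:} Fix a history of $n$ moves, including its coin tosses and outcomes. Apart from the probability of the coin tosses, its weight is the trace of the unnormalised operator that it produces.

Once a qubit is bound it undergoes only moves (c), and perhaps one move (b). The dual of a positive map is positive. So the whole future of this qubit amounts to a partial trace against one operator $E\geq0$, obtained by pulling back its measurement operator, or the identity if it is not measured. This partial trace can be taken immediately after the move (d) that bound the qubit. That move then becomes
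\begin{equation}
\alpha\otimes\beta\ \mapsto\ {\rm tr}_B\{(I\otimes E)\,\C(\alpha\otimes\beta)\},
\end{equation}
which takes two positive $2\times2$ matrices to one.

We can therefore evaluate the weight while storing just one positive matrix for each free qubit. It is a product of non-negative numbers, and costs $O(n)$ arithmetic operations. Every move preserves the trace when summed over its outcomes, so the conditional probability of each new outcome is a ratio of two weights. There are $2^{O(n)}$ histories, and rounding errors grow by at most a constant factor per move. Hence $O(n+\log(1/\epsilon))$ bits of precision suffice. $\blacksquare$

\smallskip

We will represent the state of a real device as a mixture of tree states in which each bound qubit is shrunk by $T_r$, for a fixed $0<r<1$. The factor $r$ is noise held in reserve, to be spent when that qubit next enters a gate.

\smallskip

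{\bf Definition 4: Tree gates.} A two qubit channel $\G$ is an {\bf $r$-tree gate} if, for each labelling of its inputs as free or bound, there is a finite tree machine program on those qubits such that
\begin{equation}
\G\circ T_r^{\rm in}=\sum_k T_r^{{\rm out},k}\circ\Phi_k. \label{treegate}
\end{equation}
Here $k$ runs over the coin tosses and outcomes of the program, and $\Phi_k$ is the corresponding linear map, weighted by the probability of its coin tosses. The map $T_r^{\rm in}$ applies $T_r$ to each bound input, and $T_r^{{\rm out},k}$ applies it to each output that is bound in branch $k$. $\blacksquare$

\smallskip

{\bf Lemma 5: If the noisy CSIGN is an $r$-tree gate, then every device built from it is efficiently simulatable, even with adaptive wiring.}

\smallskip

{\it Proof:} We run a tree machine alongside the controller. A preparation is performed as move (a), and a unitary as move (c). A measurement $\{E_i\}$ is performed as it stands on a free qubit, and as $\{T_r(E_i)\}$ on a bound qubit. A noisy CSIGN is replaced by the appropriate program from Definition 4, whose coin tosses and outcomes are hidden from the controller.

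We claim that, for each visible record, the unnormalised state of the device is the sum over hidden histories of the unnormalised tree states, with $T_r$ applied to their bound qubits. Preparations clearly preserve this. Unitaries do because they commute with $T_r$, measurements do because $T_r$ is self-dual, and gates do by equation (\ref{treegate}). Taking traces shows that the visible record has the correct distribution, and Lemma 3 lets us sample it. $\blacksquare$

\section{Spreading of erasures in devices with fixed wiring.}

Under joint depolarising noise of rate $\lambda$, each gate independently {\it works} with probability $s=1-\lambda$. Otherwise it {\it fails} and acts as $T_0\otimes T_0$. If the wiring is fixed we can sample the failures first. In this section the ideal gates may be any diagonal two qubit unitaries, chosen adaptively.

Call the history of a qubit from preparation to measurement a {\it line}. Each two qubit gate has one {\it site} on each of its two lines, and these sites are {\it partners}. Consecutive sites on a line are {\it neighbours}.

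\smallskip

{\bf Definition 6: Erased gates and clusters.} The {\bf erased} gates form the smallest set that contains every failed gate, and also every gate whose two sites each have a neighbour in an erased gate. A site is {\bf classical} if it, or one of its neighbours, is in an erased gate. Otherwise it is {\bf coherent}. A {\bf cluster} is a connected component of coherent sites, where neighbours and partners are adjacent. A {\bf junction} is a gate with two coherent sites. $\blacksquare$

\smallskip

The rule that generates the erased gates is a form of bootstrap percolation \cite{CLR}.

\smallskip

{\bf Lemma 7: Given the failures, if no cluster has more than $j$ junctions, then the outcomes can be sampled in time $2^{O(j)}{\rm poly}(N,1/\epsilon)$.}

\smallskip

{\it Proof:} Fix a record of outcomes, and with it the choices of the controller. The map $T_0$ absorbs unitaries, $\D$ and $T_0$ on either side. So if a gate acts as $T_0\otimes T_0$, we may insert $T_0$ or $\D$ next to any neighbouring site, on the side facing that gate, without changing the probability of the record.

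Suppose that both sites of a working gate acquire a $T_0$ in this way. The map $\D$ commutes with diagonal gates, and $\D\otimes\D$ absorbs them. The gate may therefore be deleted, leaving $T_0\otimes T_0$ in its place. By induction every erased gate may be replaced by $T_0\otimes T_0$, and $\D$ may then be inserted at every classical site. These changes are the same for all records, so the modified device has the same outcome distribution.

In the modified device the qubit at a classical site is measured or discarded, and a fresh qubit takes its place. If the partner site is coherent, it undergoes only a classically controlled unitary. The lines are thus cut into pieces that interact only at junctions and through classical communication. Pieces connected by junctions belong to one cluster, so each connected group has at most $j+1$ pieces. We run the modified device forwards, storing one density matrix per group. $\blacksquare$

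\smallskip

It remains to bound the clusters. Let $\sigma$ be the real root of
\begin{equation}
\sigma+2\sigma^3=1,\qquad \sigma=0.58975\ldots \label{sigma}
\end{equation}
This equation has a simple origin. A cluster that reaches a working gate continues along its line only if the next gate works. It gains two further branches only if the two gates on either side along the partner line work as well. This suggests a growth rate of $s+2s^3$. The difficulty is that in a circuit with loops one working gate can meet several of these requirements. The proof below uses the spreading rule of Definition 6 to show that this does no harm.

\smallskip

{\bf Lemma 8: If $s<\sigma$, there are constants $C,c>0$, depending only on $s$, such that in any fixed wiring a given site lies in a cluster of more than $j$ junctions with probability at most $Ce^{-cj}$.}

\smallskip

{\it Proof:} We may assume that the gate of the given site $x_0$ works. We explore outwards from it, keeping each site in one of four states: {\it new}, {\it waiting}, {\it done} or {\it dead}. All sites are new at first. A waiting site carries a direction along its line.

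To find the {\it target} of a site $x$ in a given direction, walk from $x$ along its line, skipping every site whose partner is currently dead. The target is the first site not skipped. There is none if the line ends first.

To {\it probe} $x$ in one or both directions is to ask the single question ``do the gates of all its targets work?'' If the answer is no, $x$ becomes dead. If it is yes, $x$ becomes done, and each new target becomes waiting, with the direction in which it was found.

We start by probing $x_0$, and then its partner, in both directions. We then proceed in rounds until no site is waiting. In a round we pick a waiting site $x$ by some fixed rule, and probe it in its direction. If the answer is yes and the partner of $x$ is new, we also probe that partner in both directions.

Call a gate {\it known} if one of its sites is not new. The known gates are the initial gate and those that have appeared in a question answered yes. After $n$ rounds there are at most $5+3n$ of them.

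\smallskip

{\it (i) Every dead site has a neighbour in an erased gate, and so is classical.} We use induction on the order in which sites die. If $x$ dies, one of its targets is in a failed gate. Let $z_1,\ldots,z_k$ be the sites skipped on the way there. If $k=0$ we are finished. Otherwise $z_k$ has a neighbour in an erased gate, and by induction so does its dead partner. Hence the gate of $z_k$ is erased. The same then follows for $z_{k-1},\ldots,z_1$ in turn, and $z_1$ is a neighbour of $x$.

\smallskip

{\it (ii) At the end, every junction in the cluster of $x_0$ is known.} Call a site {\it covered} if it is not new, or if it was skipped in a probe answered yes. Let $z$ be covered and coherent. We show that its partner and neighbours are covered.

If $z$ was skipped in such a probe, its partner is dead. Each of its neighbours was the origin of that probe, its target, or another skipped site.

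Otherwise $z$ is not new, so by (i) it is done, and by construction its partner is not new. If $z$ was probed in both directions, that probe covers its neighbours. If it was probed as a waiting site, that probe covers the neighbour ahead, and the probe that found $z$ covers the neighbour behind.

Since $x_0$ is covered, so is its whole cluster. The sites of a junction are never skipped, because their partners are coherent. They are therefore not new.

\smallskip

{\it (iii) The number of rounds has an exponential tail.} Give a waiting site weight $1$ if its partner is new, and weight $\sigma$ otherwise. Let $V$ be the total weight, so that $V\leq4$ before the first round.

A new site with a done partner is probed at once, and a new site with a dead partner is skipped. So each direction of a probe meets one of three cases.
\begin{enumerate}
\item The target and its partner are both new. A yes increases $V$ by $1$.
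\item The target is new and its partner is waiting. A yes increases $V$ by $2\sigma-1$.
\item The target is not new, or there is none. There is no increase.
\end{enumerate}
Only case 1 involves a gate that is not known. Two targets of one probe lie on the same line, so they are in different gates and their increases add.

The history so far states that the known gates work, and that certain sets of gates do not all work. The second condition is a decreasing event. Harris's inequality \cite{Harris} states that an increasing event and a decreasing event are non-positively correlated under a product measure. Apply it to the gates that are not known. It shows that a probe with $m$ targets in case 1 is answered yes with conditional probability at most $s^m$.

The expected increase from a probe in both directions is therefore at most
\begin{equation}
\max\{2s^2,\ 2s\sigma,\ 4\sigma-2,\ s,\ 2\sigma-1\}\leq2\sigma^2,
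\end{equation}
where we used $\sigma>1/2$ and $(1-\sigma)^2\geq0$.

Now consider a round. If the partner of $x$ is not new, the round removes weight $\sigma$ and makes one probe. The expected change in $V$ is at most $\max\{s,2\sigma-1\}-\sigma$. If the partner is new, the round removes weight $1$. When the target of $x$ is in case 1, equation (\ref{sigma}) bounds the expected change by
\begin{equation}
s(1+2\sigma^2)-1=s/\sigma-1.
\end{equation}
In the other two cases it is at most
\begin{equation}
(2\sigma-1)+2\sigma^2-1<-0.12.
\end{equation}
So in every round the expected change is at most $-\eta$, where $\eta=\min\{\sigma-s,\,0.12\}>0$.

The changes lie in $[-1,3]$. The Azuma-Hoeffding inequality \cite{AH} says that a supermartingale with increments in an interval of length $L$ rises by $a\geq0$ or more in $n$ steps with probability at most $\exp(-2a^2/nL^2)$. Apply it to $V+\eta n$, stopped when the exploration ends. For $n\geq4/\eta$ we get
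\begin{equation}
\Pr\{\mbox{more than $n$ rounds}\}\leq e^{-(\eta n-4)^2/8n}.
\end{equation}
Together with (ii) this proves the lemma. $\blacksquare$

\section{Noise models and the resulting simulation bounds.}

We parameterise the noise as in \cite{RV}. Extra depolarising or dephasing noise consists of random Pauli unitaries, which can be counted as part of the circuit. So a simulation at one rate also covers all stronger noise of the same type.

\begin{itemize}

\item {\bf Theorem 9: Joint depolarising noise, fixed wiring. The device is efficiently simulatable for any constant $\lambda>1-\sigma=0.41024\ldots$}

{\it Proof:} Sample the failures and compute the clusters. There are at most $2N$ sites. By Lemma 8 there is a $j=O(\log(N/\epsilon))$ such that, with probability at least $1-\epsilon/2$, no cluster has more than $j$ junctions. In that case use Lemma 7, and otherwise output an arbitrary record. $\blacksquare$

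The degree of the polynomial running time depends on $\lambda$. The result covers every controlled unitary on two qubits, since these gates are diagonal up to single qubit unitaries. It should be compared with $2/3$ for spheres or cubes, $53.6\%$ for rescaled spheres with $42.2\%$ measurement noise \cite{RV}, and $55.6\%$ for truncated cubes \cite{RV2}.

\item {\bf Theorem 10: Depolarising noise, adaptive wiring. The device is efficiently simulatable for joint depolarising rates $\lambda\geq4/7$, and for local depolarising rates $p\geq(7-\sqrt{17})/8=0.35961\ldots$}

{\it Proof:} Local depolarising noise is $T_{1-p}\otimes T_{1-p}$. Both noise models multiply Pauli products acting on one qubit by a number $u$, and those acting on both qubits by a number $v$. At the stated rates we have respectively
\begin{equation}
u=v=\frac37,\quad\mbox{or}\quad u=\frac{1+\sqrt{17}}8,\ \ v=u^2. \label{points}
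\end{equation}
Appendix I gives programs showing that in both cases the noisy CSIGN is a $v$-tree gate. The claim follows from Lemma 5. $\blacksquare$

At these rates the gate still entangles product states. The local figure should be compared with $58.6\%$ for cubes, $42.3\%$ for the Bloch sphere, and $39.5\%$ for rescaled spheres with $13.8\%$ measurement noise \cite{RV}.

\item {\bf Theorem 11: Local dephasing noise, fixed wiring. The device is efficiently simulatable for any constant $p$ with $1/2\geq p>(5-\sqrt{13})/6=0.23240\ldots$}

{\it Proof:} Here each output independently suffers a $Z$ with probability $p$. We may assume $p\leq1-1/\sqrt2$, so that $q=1-4p+2p^2\geq0$. Comparing the probabilities of the four possible errors shows that the noisy gate equals
\begin{equation}
q\,\C+2p(1-p)(\C_A+\C_B)+2p^2\mathcal S.
\end{equation}
Sample one term for each gate. If the controller replaces a CSIGN by the identity, we keep the same decomposition of its noise. The lines are cut at the measured sites, and the pieces interact coherently only at the terms $\C$, which we again call junctions.

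To explore the group of pieces around a junction, send out four walkers along its lines. A walker is deleted when it reaches a cut or junction already seen, or the end of its line. At a gate not yet seen, it is replaced by three walkers if the gate is a junction, by none if its own site is measured, and by one otherwise. The mean number of replacements is
\begin{equation}
3q+2p(1-p)+2p^2=3-10p+6p^2,
\end{equation}
which is less than $1$ in the stated range. So the number of gates seen is dominated by the size of a subcritical branching process with bounded offspring, and has an exponential tail. We finish as in Theorem 9, storing one density matrix per group. $\blacksquare$

Both spheres and cubes require $p\geq1-1/\sqrt2$ \cite{RV}, the point at which $q$ vanishes.

\item {\bf Corollary 12: Error-per-gate noise, fixed wiring. At any constant error rate above $15(1-\sigma)/16=0.38460\ldots$, there is a choice of error that makes the device efficiently simulatable.}

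{\it Proof:} In this model the ideal gate is followed, with probability equal to the error rate, by a channel of our choice. Choose a uniformly random non-identity Pauli product. An error rate of $15\lambda/16$ then gives joint depolarising noise of rate $\lambda$, and Theorem 9 applies. $\blacksquare$

Quantum separability requires $50\%$ \cite{HN}. The rate needed for cube-separability was placed between $20\%$ and $50\%$ in \cite{RV}. Appendix II shows that it is exactly $50\%$, so cubes cannot match Corollary 12.

\end{itemize}

\section{Conclusions and Discussion.}

We have reduced the noise needed for efficient classical simulation in each of the four models considered in \cite{RV}, without restricting the measurement directions or making the measurements noisy. Simulations based on single particle state spaces must disentangle every gate using its own noise. Tree states instead carry part of that noise to the next gate, and the percolation argument uses each failure at all the neighbouring gates.

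The results have limits. The percolation argument needs fixed wiring, because outcomes reveal something about which gates have failed, and a controller could use this to couple the qubits most likely to be coherent. Thus for magic state architectures with adaptive wiring and joint depolarising noise, the figure $272/489$ of \cite{RV2} is still slightly better than our $4/7$. Unlike the algorithm of \cite{HN}, our methods do not cover perfect non-destructive weak measurements between gates. We also have no reason to believe that any of the simulation bounds is tight.

Two questions seem natural. One is whether the $41\%$ bound survives adaptive wiring. The other is whether the local depolarising bound can be brought down to $1/3$. At that rate the depolarising channel has no quantum capacity, and Kempe {\it et al.} \cite{Kempe} suggested that non-classical computation should be impossible beyond it. For CSIGN gates followed by local noise, Theorem 10 leaves only the interval from $33.3\%$ to $36.0\%$ undecided.

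\begin{widetext}

\section{Appendix I: Tree machine programs for the depolarised CSIGN.}

We verify Definition 4 with $r=v$ at the two points (\ref{points}). Both satisfy
\begin{equation}
4v^2+3uv=u+2v. \label{curve}
\end{equation}
For $u=v$ this reads $7u^2=3u$, and for $v=u^2$ it reads $u(u+1)(4u^2-u-1)=0$.

Let $W$ stand for either $X$ or $Y$. Every map in the tables below has the form $\C\circ\Lambda$, where $\Lambda$ fixes the identity and multiplies every other Pauli product by a number that depends only on its type. We call the list of these eight numbers the {\it profile} of the map. It determines the map, and is linear under mixing.

Let $\mathcal P=(\id\otimes T_v)\circ\C$. This is the contribution to equation (\ref{treegate}) of a move (d) that binds $B$. The profiles of the noisy gate $\G$ and of our building blocks are as follows.
\begin{equation}
\begin{array}{c|cccccccc}
\mbox{input type} & ZI & IZ & ZZ & WI & IW & WZ & ZW & WW\\
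\mbox{type after }\C & ZI & IZ & ZZ & WZ & ZW & WI & IW & WW\\ \hline
\G & u&u&v&v&v&u&u&v\\
\mathcal P & 1&v&v&v&v&1&v&v\\
\C_A & 1&1&1&0&1&0&1&0\\
\C_B & 1&1&1&1&0&1&0&0\\
\mathcal S & 1&1&1&0&0&0&0&1
\end{array} \nonumber
\end{equation}
We use two single qubit steps. The step $M$ measures $X$ or $Y$ with equal probability, and prepares the observed eigenstate as a new free qubit. It multiplies $W$ by $1/2$ and $Z$ by $0$. The step $L_\mu$ acts on Bloch vectors as $(x,y,z)\mapsto(x,y,\mu z)$. It is a positive map, and so an allowed move, when $|\mu|\leq1$. Applying either step before a gate multiplies the entries of the profile by the corresponding factors.

\begin{enumerate}

\item {\bf Both inputs free.} Apply move (d), binding $A$ or $B$ with equal probability. Then apply $T_{-1}\otimes T_{-1}$ with probability $(1-\theta)/2$. Once $T_v$ is applied to the bound output, the result is $\C$ followed by a map that multiplies two qubit Pauli products by $v$ and one qubit products by $\theta(1+v)/2$. Choose $\theta=2u/(1+v)$, which lies in $[0,1]$ at both points.

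\item {\bf $A$ bound and $B$ free.} The opposite labelling follows by symmetry. Put
\begin{equation}
h=v(2v+u-1),\qquad \beta=\frac{2uv}{1-u+h},\qquad \gamma=\frac{u-v^2-2v^2\beta}{h}, \nonumber
\end{equation}
and run one of four programs with the probabilities shown.
\begin{equation}
\begin{array}{c|c|cccccccc}
\mbox{program}&\mbox{probability}& ZI & IZ & ZZ & WI & IW & WZ & ZW & WW\\ \hline
\mathcal P\circ(M\otimes L_\beta) & 1-u & 0&v\beta&0&v/2&v&\beta/2&0&v/2\\
\C_A\circ(\id\otimes L_{v/u}) & uv & 1&v/u&v/u&0&1&0&1&0\\
\C_B\circ(M\otimes L_\beta) & h & 0&\beta&0&1/2&0&\beta/2&0&0\\
\mathcal S\circ(M\otimes L_\gamma) & h & 0&\gamma&0&0&0&0&0&1/2\\ \hline
\G\circ(T_v\otimes\id) & & uv&u&v^2&v^2&v&uv&uv&v^2
\end{array} \nonumber
\end{equation}
Each program measures the bound input and replaces it by a free qubit. So move (d) acts only on free qubits, and the only bound output is the one accounted for in $\mathcal P$.

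The weighted sum of the four rows is the last row. The columns $ZI$, $ZZ$, $IW$ and $ZW$ are immediate. The columns $WI$ and $WW$ follow from $(1-u)v+h=2v^2$. The columns $WZ$ and $IZ$ are then the definitions of $\beta$ and $\gamma$. The probabilities sum to $1+(4v^2+3uv-u-2v)$, which is $1$ by equation (\ref{curve}).

It remains to check the ranges. At both points $0<v/u\leq1$. For joint noise $h=6/49$, $\beta=9/17$ and $\gamma=7/17$. For local noise $u\approx0.6404$ and $v\approx0.4101$, so that $h\approx0.189$, $\beta\approx0.958$ and $\gamma\approx0.795$.

\item {\bf Both inputs bound.} Let $\mathcal K_\delta$ measure both qubits in the $Z$ basis and prepare the observed states, flipping both with probability $(1-\delta)/2$. Put $\delta=u(1-2v)/v^2$.
\begin{equation}
\begin{array}{c|c|cccccccc}
\mbox{program}&\mbox{probability}& ZI & IZ & ZZ & WI & IW & WZ & ZW & WW\\ \hline
\mathcal P\circ(M\otimes M) & 2v(1-u) & 0&0&0&v/2&v/2&0&0&v/4\\
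\C_A\circ(\id\otimes M) & 2uv^2 & 1&0&0&0&1/2&0&1/2&0\\
\C_B\circ(M\otimes\id) & 2uv^2 & 0&1&0&1/2&0&1/2&0&0\\
\mathcal S\circ(M\otimes M) & 2vh & 0&0&0&0&0&0&0&1/4\\
\mathcal K_\delta & v^3 & \delta&\delta&1&0&0&0&0&0\\ \hline
\G\circ(T_v\otimes T_v) & & uv&uv&v^3&v^2&v^2&uv^2&uv^2&v^3
\end{array} \nonumber
\end{equation}
With the remaining probability, discard both qubits and prepare two maximally mixed free qubits. This has profile zero. Every program measures both bound inputs, and the weighted rows again sum to the last row. For the column $WW$ we use $(1-u)v+h=2v^2$ once more.

For joint noise the five probabilities are $(168,54,54,36,27)/343$, with sum $339/343$, and $\delta=1/3$. For local noise they are approximately $0.295$, $0.215$, $0.215$, $0.155$ and $0.069$, with sum below $0.96$, and $\delta\approx0.685$.

\end{enumerate}
This establishes equation (\ref{treegate}) for all four labellings.

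\section{Appendix II: Cube-separability requires an error-per-gate rate of exactly $1/2$.}

The Bloch cube consists of the unit trace Hermitian operators with Bloch vectors in $[-1,1]^3$. A gate is cube-separable if it maps products of such operators to mixtures of such products. Sufficiency of the rate $1/2$ is shown in \cite{RV}, using the gate $\C_A$. For necessity, let $\mathcal N=(1-\lambda)\id+\lambda\mathcal E$ for some channel $\mathcal E$, and suppose that $\mathcal N\circ\C$ is cube-separable.

We first twirl the noise, as in \cite{VHP}. Consider the group generated by Pauli products, $S\otimes I$ and the swap. Its elements preserve products of cubes, and conjugation by the CSIGN maps the group to itself. So we may average $\mathcal N$ over conjugation by this group without losing cube-separability. The result is a Pauli channel whose identity term has probability $\pi_0\geq1-\lambda$. It multiplies each Pauli product by one of five numbers $f_Z,f_W,f_{ZZ},f_{WZ},f_{WW}$, according to its non-identity factors. Since $\pi_0$ is the mean of the sixteen eigenvalues,
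\begin{equation}
16\pi_0=1+2f_Z+4f_W+f_{ZZ}+4f_{WZ}+4f_{WW}. \nonumber
\end{equation}

Now take both inputs to be the corner $(1,1,1)$. After the ideal CSIGN every Pauli product has expectation $+1$, except $X\otimes Y$ and $Y\otimes X$, which have expectation $-1$. A mixture of products of cube states has a local hidden variable model for Pauli measurements. So the noisy output gives non-negative probability to the outcomes $(-1,-1)$ when $Z,Z$ or $X,Y$ are measured. It also obeys the CHSH inequality \cite{CHSH} $\langle ZZ\rangle+\langle XZ\rangle+\langle ZY\rangle-\langle XY\rangle\leq2$. These three conditions read
\begin{equation}
2f_Z-f_{ZZ}\leq1,\qquad 2f_W+f_{WW}\leq1,\qquad f_{ZZ}+2f_{WZ}+f_{WW}\leq2. \nonumber
\end{equation}
Adding the first to twice each of the others gives $16\pi_0-1\leq7$. Hence $\pi_0\leq1/2$, and $\lambda\geq1/2$.

\end{widetext}

\end{document}
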